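\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{The $p$-energy of a deterministic Loewner chain:\\ Sharp reversibility via the Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Wang, the Dirichlet energy of the driving function of a chord does not change under time-reversal. We extend reversibility to all the scale-invariant Besov norms $B^{1/2+1/p}_{p,p}$, $1\le p<\infty$. The norm of the reversed chord is at most $C_p\max(x,x^{p/2},x^{2/p})$, where $x$ is the norm of the chord. The growth exponent is optimal for every $p$, and no bound holds for $p=\infty$. The proof shows that a $p$-energy of the driving function is comparable, uniformly over all chords, to the $p$-th power integral of a Schwarzian derivative. In particular, it identifies the driving functions of $p$-Weil--Petersson chords.

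\medskip\noindent\textbf{Keywords.} Loewner differential equation, Loewner energy, reversibility, Besov space, Schwarzian derivative, integrable Teichm\"uller space.
\end{abstract}

\section{Introduction}

Loewner's equation describes a simple planar curve by one real function, obtained by unzipping the curve from one of its ends. Unzipping from the other end gives a second function, which depends on the first in a nonlinear and nonlocal way. This paper determines how large the second function can be in terms of the first.

We first fix the setting. A \emph{chord} is a simple curve $\gamma$ from $0$ to $\infty$ in the upper half-plane $\HH$. Parameterize it so that the conformal map $g_t:\HH\setminus\gamma[0,t]\to\HH$ is $z+2t/z+o(1/z)$ at infinity. Its driving function is $W_t=g_t(\gamma_t)$, and its Loewner energy \cite{FS,W1} is $I(\gamma)=\frac12\int_0^\infty \dot W_t^2\dd t$. Write $\hat\gamma$ for the time-reversal, that is, the curve $-1/\gamma$ run from $0$ to $\infty$. The main theorem of Wang \cite{W1} is the identity $I(\hat\gamma)=I(\gamma)$.

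The energy belongs to a natural one-parameter family. For a dyadic interval $Q=[a,b]$, the L\'evy (or Faber--Schauder) coefficient of $W$ is
$$c_Q=c_Q(W)=\frac{2W_{(a+b)/2}-W_a-W_b}{\sqrt{|Q|}} .$$
Let $\|\gamma\|_p$ be the $\ell^p$ norm of $(c_Q)$. The coefficients do not see linear functions, so we set $\|\gamma\|_p=\infty$ unless $W$ is defined on all of $[0,\infty)$ and $W_t=o(t)$ at infinity. Since the $c_Q$ are the Haar coefficients of $\dot W$, we have $\|\gamma\|_2^2=2I(\gamma)$. In general $\|\gamma\|_p$ is an equivalent norm for $W$ in the homogeneous Besov space $B^{1/2+1/p}_{p,p}$ (see \cite{Tr}), whose smoothness index is the one dictated by Loewner scaling. The case $p=\infty$ is the $1/2$-H\"older norm.

\begin{mainthm}\label{main}
Let $1\le p<\infty$ and $p_*=\max(p/2,2/p)$. There is $C_p<\infty$ such that every chord satisfies
$$\|\hat\gamma\|_p\le C_p\max\big(\|\gamma\|_p,\ \|\gamma\|_p^{\,p_*}\big).$$
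The exponent is optimal: there are chords of arbitrarily large finite norm with $\|\hat\gamma\|_p\ge C_p^{-1}\|\gamma\|_p^{\,p_*}$. For $p=\infty$, there are chords with $\|\gamma\|_\infty$ bounded and $\|\hat\gamma\|_\infty$ arbitrarily large.
\end{mainthm}

Thus each of these Besov classes with $p<\infty$ is reversible, and $p=2$ is the only exponent with a linear bound. At that exponent Wang's identity gives $C_2=1$. We do not use the identity, and our method does not recover this value.

The exponent $p_*$ appears because large coefficients must be counted quadratically, whatever $p$ is. Define the \emph{$p$-energy}
$$E_p(\gamma)=\sum_{|c_Q|\le1}|c_Q|^p+\sum_{|c_Q|>1}c_Q^2 ,$$
with the same convention about the value $\infty$. We compare it with a quantity that has no direction. Let $\Gamma=\gamma^2\cup[0,\infty]$, a Jordan curve through $\infty$. Let $\varphi$ map each component of $\CC\setminus\Gamma$ conformally onto $\HH$, and write $S$ for the Schwarzian derivative. Put
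$$K=\frac{|\varphi'|^2}{(\Im\varphi)^2},\qquad \sigma=\frac{|S\varphi|}{K},\qquad \dd\mu=K\dd A .$$
Here $\dd A$ is Euclidean area, so that $\mu$ is hyperbolic area.

\begin{thm}\label{comp}
For $1\le p<\infty$ there is $C_p<\infty$ such that every chord satisfies
$$C_p^{-1}E_p(\gamma)\le\int_{\CC\setminus\Gamma}\sigma^p\dd\mu\le C_pE_p(\gamma).$$
Consequently $E_p(\hat\gamma)\le C_p^2E_p(\gamma)$.
\end{thm}

Finiteness of the integral is the Schwarzian form of the condition that $\Gamma$ be a $p$-Weil--Petersson curve \cite{WM}. So $\Gamma$ is such a curve exactly when $\|\gamma\|_p<\infty$. The constants do not depend on the quasiconformal constant of $\Gamma$.

Wang's proof relied on large deviations and the reversibility of SLE. Her identity has since been extended to root invariance for loops \cite{RW} and reproved deterministically \cite{W2,Su}, and it has an analogue for Loewner--Kufarev chains \cite{VW}. All these results concern quadratic energies. The closest to Theorem \ref{comp} is \cite{W2}, which identifies the Loewner energy with the universal Liouville action of \cite{TT}, and hence finite energy curves with $2$-Weil--Petersson curves; see also \cite{Bi,Cai,MW,W3}. The correspondence between H\"older smoothness of a curve and of its driving function is studied in \cite{Wo,LT,RW}, and the critical exponent $1/2$ in \cite{MR,Li}. We know of no earlier reversibility result for the norms $\|\cdot\|_p$ with $p\ne2$ and $p<\infty$.

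Our starting point is that, along the Loewner flow of a point, the Schwarzian derivative and the hyperbolic density move at proportional speeds. Both variation formulas are classical; compare \cite{LSW} and \cite[Section 4]{W1}. We deduce that $\sigma(z)$ is bounded by an average of the local deviations of $W$ from affine functions, which are analogues of the $\beta$-numbers of \cite{Bi}. This gives the upper bound in Theorem \ref{comp}. For the lower bound, we show that where $W$ oscillates little, $S\varphi$ is a wavelet transform of $W$ up to an error that can be absorbed. The places where $W$ oscillates a lot are counted by a compactness argument.

Section \ref{s2} sets up the flow and the real-variable tools. Section \ref{s3} proves Theorem \ref{comp} and the inequality in Theorem \ref{main}. Section \ref{s4} gives the extremal examples. The estimates on L\'evy coefficients are proved in the appendix.

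\section{Loewner chains of finite $p$-energy}\label{s2}

The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve absolute constants unless a subscript indicates otherwise. Quoted results carry letters. We use the Koebe distortion and Carath\'eodory kernel theorems freely, together with the following two results.

\begin{known}[\cite{MR,Li}]\label{A}
If a chord is the image of $i\RR_+$ under a quasiconformal self-map of $\HH$ fixing $0$ and $\infty$, then its driving function is defined on $[0,\infty)$ and has finite $1/2$-H\"older seminorm $\|W\|_{1/2}$. A driving function on a compact interval with $1/2$-H\"older seminorm less than $4$ generates a simple arc.
\end{known}

\begin{known}[\cite{BP}; {\cite[Theorem 11.1]{Po}}]\label{B}
If $F$ maps the unit disc conformally onto a Jordan domain and $(1-|z|^2)^2|SF(z)|\to0$ as $|z|\to1$, then the boundary of the domain is a quasicircle.
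\end{known}

If $\Gamma$ is a quasicircle, the first part of Theorem \ref{A} applies to $\gamma$: take square roots of a quasiconformal map sending $(\RR_-,\RR_+)$ to $(\gamma^2,\RR_+)$.

\subsection{The flow of the completed curve}

Assume $\|W\|_{1/2}<\infty$, and extend $W$ by $0$ to negative times. Set $\Gamma_t=-4t$ for $t\le0$ and $\Gamma_t=\gamma_t^2$ for $t\ge0$. The domain $H_t=\CC\setminus\Gamma(-\infty,t]$ is mapped onto $\HH$ by
$$f_t(z)=\sqrt{z+4t}\quad(t\le0),\qquad f_t(z)=g_t(\sqrt z)-W_t\quad (t\ge0).$$
Let $F_t=f_t^{-1}$. For fixed $z\notin\Gamma$ we write $Z_t=f_t(z)$, $\theta_t=\arg Z_t$, and
$$K_t=\frac{|f_t'(z)|^2}{(\Im Z_t)^2},\qquad J_t=\frac{|f_t'(z)|^2}{|Z_t|^2}=K_t\sin^2\theta_t .$$
Loewner's equation $\partial_t(f_t+W_t)=2/f_t$ gives
\begin{equation}\label{flow}
\partial_tf_t'=-\frac{2f_t'}{Z_t^2},\qquad \partial_tK_t=\frac{8|f_t'|^2}{|Z_t|^4},\qquad \partial_tSf_t=-\frac{12f_t'^2}{Z_t^4}.
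\end{equation}
The pair $(K_t,Sf_t)$ tends to $(0,0)$ as $t\to-\infty$, and to $(K,S\varphi)$ as $t\to\infty$ by kernel convergence. In particular $\sigma\le3/2$.

We shall use the clock $\tau=-\frac12\log\Im Z_t$. It satisfies $\dd\tau=\dd t/|Z_t|^2$ and $\dd K_t=8J_t\dd\tau$. It runs over all of $\RR$, because $|Z_t|^2$ grows at most linearly.

On pairs $(z,t)$ with $z\notin\Gamma$, consider the measure $\dd m=\dd A(z)\dd K_t(z)$. Its marginal in $z$ is $\mu$. In the coordinates $(t,w)$, where $w=Z_t=\rho e^{i\theta}$, it becomes
\begin{equation}\label{meas}
\dd m=8\dd\theta\dd\nu,\qquad \dd\nu=\rho^{-3}\dd t\dd\rho ,
\end{equation}
restricted to $F_t(w)\notin\Gamma$. This restriction removes a null set when $\Gamma$ is a quasicircle. Replacing $\rho$ by $L\rho$ in a function multiplies its $\nu$-integral by $L^2$.

\subsection{The coefficients of the driving function}

The \emph{window} $(t,\rho)$ is the interval $[t-\rho^2,t+\rho^2]$. Set
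$$\alpha(t,\rho)=\rho^{-1}\osc W,\qquad \beta(t,\rho)=\rho^{-1}\min_{\ell\text{ affine}}\sup|W-\ell| ,$$
where the oscillation and supremum are over this window. A minimizing $\ell$ is called a \emph{best fit}. We have $\beta\le\alpha/2$, and the slope of a best fit is at most $\alpha/\rho$ in absolute value.

A dyadic interval $Q\subset\RR$ is \emph{$\delta$-wild} if $\osc_QW>\delta\sqrt{|Q|}$. Let $n_\delta$ be the number of such intervals. We also need the wavelet transform
$$\DD(x,y)=y^2\int_\RR W_s\,(s-x+iy)^{-7/2}\dd s,\qquad x\in\RR,\ y>0,$$
whose domain carries the measure $y^{-2}\dd x\dd y$. Its kernel annihilates affine functions, by Cauchy's theorem.

To treat all $p$ at once, for a function $u$ on a measure space and $\lambda>0$ we write
$$[u]_\lambda=\int(|u|-\lambda)_+ .$$
For the sequence $c=(c_Q)$ we use counting measure, and for $\sigma$ we use $\mu$. Note that $[u+v]_{\lambda+\lambda'}\le[u]_\lambda+[v]_{\lambda'}$. If a sublinear operator $T$ has norm $A$ on $L^\infty$ and norm $B$ on $L^1$, truncation at level $\lambda$ gives
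\begin{equation}\label{interp}
[Tu]_{A\lambda}\le B[u]_\lambda .
\end{equation}

\begin{lem}\label{real}
Suppose that $\|\gamma\|_\infty<\infty$. Then $\|W\|_{1/2}\lesssim\|\gamma\|_\infty$, and for all $\lambda,\delta>0$:
\begin{enumerate}
\item[(i)] $[\beta]_{C\lambda}\lesssim[c]_\lambda$ and $[c]_{C\lambda}\lesssim[\DD]_\lambda$.
\item[(ii)] $\nu\{\alpha>5\delta\}\lesssim n_\delta\lesssim\delta^{-2}\sum_Q(|c_Q|-\delta/C)_+^2$ and $\sum_{|c_Q|>2\delta}c_Q^2\le2\delta^2n_\delta$.
\item[(iii)] $\int_E|\DD|\lesssim|E|+n_1$ for every set $E$, where $|E|$ is its measure.
\end{enumerate}
\end{lem}

The proof is in the appendix.

\section{Reversibility via the Schwarzian derivative}\label{s3}

\subsection{From the driving function to the Schwarzian}

Fix $z\notin\Gamma$ and a small constant $\delta_0\le1/100$. A time $t$ is \emph{calm} if $\alpha(t,|Z_t|)\le\delta_0$. A \emph{step} is a time interval on which $\tau$ increases by $h=1/100$.

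Let $t$ be calm and $\rho=|Z_t|$. As long as $|Z_s|\ge\rho/2$, we have $|Z_s-Z_t|\le4|s-t|/\rho+\delta_0\rho$ in the window. Hence $|Z_s-Z_t|\le\rho/2$ for $|s-t|\le\rho^2/16$. This range contains two steps on each side of $t$, and $J_s\asymp J_t$ on it. Therefore
\begin{equation}\label{step}
K_s\text{ increases by }\asymp J_t\text{ over each step in this range.}
\end{equation}
If $W$ is constant and $Z_t$ is real, then $J$ is proportional to $e^{-8\tau}$. By continuity we may fix $\delta_0$ and $s_0>0$ so small that, if also $\sin\theta_t\le s_0$, the increments $d,d'$ of $K_s$ over two consecutive steps in this range satisfy
\begin{equation}\label{decay}
d'\le e^{-4h}d .
\end{equation}

We next correct $Sf_t$ so that it stays constant while $W$ is affine. Let
$$q_a(w)=\frac{4aw-6}{w^2(2-aw)^2}.$$
This is the Schwarzian of a primitive of $w/(2-aw)$, the coordinate that straightens the flow driven by $at$. For an affine function $\ell$ with slope $a$, put $V=W-\ell$ and
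$$M^\ell_t=Sf_t+f_t'^2\,q_a(Z_t+V_t).$$
The function $Z+V$ has derivative $2/Z-a$. So \eqref{flow} gives $\partial_tM^\ell_t=f_t'^2\,G_a(Z_t+V_t,V_t)$, where
$$G_a(w,v)=-\frac{12}{(w-v)^4}-\frac{4q_a(w)}{(w-v)^2}+q_a'(w)\Big(\frac2{w-v}-a\Big).$$
A direct computation shows that
\begin{equation}\label{G}
G_a(w,0)=0,\qquad \partial_vG_0(w,0)=-30\,w^{-5}.
\end{equation}
Consider affine functions for which $|a||Z_t|$ and $|V_t|/|Z_t|$ are at most $1/10$. By homogeneity, any two of them satisfy
\begin{equation}\label{M}
|M^\ell_t-Sf_t|\lesssim J_t,\qquad |\partial_tM_t^\ell|\lesssim\frac{J_t|V_t|}{|Z_t|^3},\qquad |M^\ell_t-M^{\ell'}_t|\lesssim J_t\,\frac{\sup|\ell-\ell'|}{|Z_t|},
\end{equation}
where the supremum is over the window $(t,|Z_t|)$.

If $t$ is calm, let $M_t=M_t^\ell$ with $\ell$ a best fit on that window. Otherwise let $M_t=Sf_t$. Finally, define
$$\omega(t,\rho)=\begin{cases}\beta(t,4\rho)&\text{if }\alpha(t,4\rho)\le\delta_0/8,\\ 1&\text{otherwise,}\end{cases}$$
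and abbreviate $\omega_s=\omega(s,|Z_s|)$. Then $\omega\le1$, and Lemma \ref{real} gives
\begin{equation}\label{omega}
[\omega]_{C\lambda}\lesssim[c]_\lambda+n_{\delta_0/40}.
\end{equation}

\begin{lem}\label{track}
For every $t$, we have $|M_t|\lesssim\int_{-\infty}^t\omega_s\dd K_s$ and $|S\varphi-M_t|\lesssim\int_t^\infty\omega_s\dd K_s$.
\end{lem}

\begin{proof}
Consider a step $[s,s']$ and let $d=K_{s'}-K_s$. We claim that $|M_{s'}-M_s|\lesssim d\inf_{[s,s']}\omega_u$.

In all cases $|Sf_{s'}-Sf_s|\le\frac32d$ by \eqref{flow}, and $|M-Sf|\lesssim d$ at both endpoints by \eqref{step} and \eqref{M}. This proves the claim if $\omega_u=1$ throughout the step.

Otherwise, take any $u$ in the step with $\omega_u<1$, and let $\rho=|Z_u|$. Then $u$ is calm. The windows $(s,|Z_s|)$ and $(s',|Z_{s'}|)$ lie in the window $(u,4\rho)$, so $s$ and $s'$ are calm too. A best fit $\ell$ on the window $(u,4\rho)$ differs from the best fits on the two smaller windows by at most $8\rho\omega_u$ there. By \eqref{M}, each of $M_s-M_s^\ell$, $M^\ell_{s'}-M^\ell_s$ and $M_{s'}-M^\ell_{s'}$ is $O(\omega_uJ_u)=O(\omega_ud)$. The claim follows.

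Now sum over consecutive steps going backward or forward from $t$. The increments $d$ tend to $0$, so $M$ tends to $0$ and to $S\varphi$ respectively.
\end{proof}

\begin{prop}\label{upper}
If $\|\gamma\|_\infty<\infty$, then $[\sigma]_{C\lambda}\lesssim[c]_\lambda+n_{\delta_0/40}$ for all $\lambda>0$.
\end{prop}

\begin{proof}
By Lemma \ref{track}, $\sigma(z)\le C\int\omega_s\dd K_s/K$, and $\dd K_s/K$ is a probability measure. Hence $(\sigma-C\lambda)_+K\le C\int(\omega_s-\lambda)_+\dd K_s$. Integrate in $z$, and use \eqref{meas} and \eqref{omega}.
\end{proof}

\subsection{One passage near a point}

For the converse, we need to know that the curve typically passes near $z$ only once. Let $A(z)$ be the $\dd K_s$-measure of the set of times that are not calm. By \eqref{meas} and Lemma \ref{real},
\begin{equation}\label{Aint}
\int A(z)\dd A\lesssim\nu\{\alpha>\delta_0\}\lesssim n_{\delta_0/5}.
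\end{equation}

\begin{lem}\label{noreturn}
If $t$ is calm and $\varepsilon=\sin^2\theta_t+A(z)/K_t$ is less than a small absolute constant, then $K-K_t\lesssim\varepsilon K_t$.
\end{lem}

\begin{proof}
Cut $[t,\infty)$ into steps numbered $0,1,\dots$. Let $d_k$ be the increment of $K_s$ on step $k$, and let $A_k$ be the contribution of this step to $A(z)$. By \eqref{step}, $d_0\lesssim K_t\sin^2\theta_t$.

Let $k\ge1$. If step $k$ has no calm time, then $d_k=A_k$. If it has a calm time $s$, then $\sin^2\theta_s=J_s/K_s\lesssim d_{k-1}/K_t$, so \eqref{decay} applies as long as $d_{k-1}/K_t$ is small. By induction,
$$d_k\le e^{-4h}d_{k-1}+A_k\qquad\text{and}\qquad d_k\le d_0+A(z)\lesssim\varepsilon K_t$$
for all $k\ge1$. Summing the first inequality proves the lemma.
\end{proof}

Let $L$ be a large power of $2$, and let $\delta_L\le\delta_0L^{-2}$ be small in terms of $L$. Write $w=Z_t=\rho e^{i\theta}$. We call the pair $(z,t)$ \emph{regular} if
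$$\alpha(t,4L\rho)\le\delta_L\qquad\text{and}\qquad A(z)\le L^{-4}K_t(z).$$
For fixed $z$, the times at which the second condition fails have $\dd K_t$-measure at most $L^4A(z)$. Setting $\delta_1=\delta_L/5$, we obtain from \eqref{Aint} and Lemma \ref{real}
\begin{equation}\label{irreg}
m\{\text{irregular pairs}\}\lesssim_Ln_{\delta_1}.
\end{equation}

\begin{lem}\label{passage}
Let $(z,t)$ be regular with $|\sin2\theta|\ge1/L$, and put $t_\pm=t\pm L^2\rho^2$. Then $t$ and $t_\pm$ are calm, $J_{t_\pm}\lesssim L^{-4}K_t$, and
$$K_{t_-}\lesssim L^{-4}K_t,\qquad K-K_{t_+}\lesssim L^{-4}K_{t_+},\qquad K_t\sin^2\theta\lesssim K-K_t,\qquad K\lesssim\frac{K_t}{\cos^2\theta}.$$
\end{lem}

\begin{proof}
Let $Z^0_s=(w^2+4(s-t))^{1/2}\in\HH$ be the trajectory for a constant driving function. It satisfies $|Z^0_s|^2\ge\rho^2/L$. By Gr\"onwall's lemma, on $[t_-,t_+]$,
\begin{equation}\label{straight}
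Z_s=Z_s^0+O_L(\delta_L)\rho,\qquad f_s'=f_t'\,\frac w{Z_s^0}\,\big(1+O_L(\delta_L)\big).
\end{equation}
In particular $|Z_{t_\pm}|$ is close to $2L\rho$, which gives the calmness of $t_\pm$ and the bound on $J_{t_\pm}$. Computing with $Z^0$, we also find
$$K_{t_-}\lesssim L^{-4}K_t,\qquad K_{t_+}\lesssim K_t/\cos^2\theta,\qquad \sin\theta_{t_+}\lesssim L^{-2}.$$
Apply Lemma \ref{noreturn} at $t_+$ to bound $K-K_{t_+}$, and hence $K$. The lower bound on $K-K_t$ is \eqref{step}.
\end{proof}

\subsection{From the Schwarzian to the driving function}

\begin{prop}\label{lower}
There is a choice of the absolute constants $L$ and $\delta_L$ with the following property. If $\Gamma$ is a quasicircle and $n_\delta<\infty$ for all $\delta>0$, then
$$[c]_\lambda\lesssim[\sigma]_{\lambda/C}+n_{\delta_1}\qquad\text{for all }\lambda>0.$$
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of pairs with $\theta\in[\pi/8,3\pi/8]$, and let $\mathcal G\subset\mathcal P$ consist of the regular ones. We view $\DD$ as a function on $\mathcal P$ through
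$$x=t-\tfrac14\Re w^2,\qquad y=\tfrac14\Im w^2,$$
so that $w^2+4(s-t)=4(s-x+iy)$. By \eqref{meas}, this map sends $m|_{\mathcal P}$ to a constant multiple of $y^{-2}\dd x\dd y$.

\emph{A pointwise bound.} Fix $(z,t)\in\mathcal G$. Then $K\asymp K_t\asymp|f_t'|^2/\rho^2$ by Lemma \ref{passage}. Let $\ell$ be a best fit on the window $(t,4L\rho)$, and put $V=W-\ell$ and $b=\beta(t,4L\rho)$. By \eqref{G} and \eqref{straight},
$$M^\ell_{t_+}-M^\ell_{t_-}=-30f_t'^2w^2\int_{t_-}^{t_+}V_s\,(w^2+4(s-t))^{-7/2}\dd s+O_L(\delta_L)\,bK .$$
We take $\delta_L$ so small that the error is at most $L^{-4}bK$. By \eqref{M} and Lemma \ref{passage}, $|M_{t_\pm}-M^\ell_{t_\pm}|\lesssim L^{-4}bK$. By Lemma \ref{track},
$$|M_{t_-}|+|S\varphi-M_{t_+}|\lesssim KR,\qquad\text{where } R=\frac1K\int_{s\notin[t_-,t_+]}\omega_s\dd K_s .$$

We now extend the integral of $V$ to $\RR$. Write $\beta_j=\beta(t,2^j\rho)$ and $4L=2^k$. Comparing best fits on consecutive windows gives $|V|\lesssim\rho\sum_{i=k}^j4^{j-i}2^i\beta_i$ on the window $(t,2^j\rho)$, for $j\ge k$. Hence
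$$\rho^4\int_{s\notin[t_-,t_+]}|V_s|\,|s-t|^{-7/2}\dd s\lesssim B,\qquad\text{where }B=\sum_{j\ge k}16^{-j}\beta_j .$$
Also $L^{-4}b\lesssim B$. Since the kernel annihilates $\ell$, we have proved
\begin{equation}\label{point}
|\DD|\lesssim\sigma+R+B\qquad\text{on }\mathcal G .
\end{equation}

\emph{The errors are small.} The scaling of $\nu$ gives
\begin{equation}\label{errB}
[B]_{CL^{-4}\lambda}\lesssim\sum_{j\ge k}16^{-j}4^j[\beta]_\lambda\lesssim L^{-2}[\beta]_\lambda .
\end{equation}
By Lemma \ref{passage}, the complement of $[t_-,t_+]$ has $\dd K_s$-measure $O(L^{-4}K)$. So on $\mathcal G$,
$$(R-CL^{-4}\lambda)_+\le\frac1K\int_{s\notin[t_-,t_+]}(\omega_s-\lambda)_+\dd K_s .$$
Integrate this against $\dd K_t\dd A$, using $\int\dd K_t=K$. We get
$$[R1_{\mathcal G}]_{CL^{-4}\lambda}\le\int_{\mathcal O}(\omega_s-\lambda)_+\dd m ,$$
where $\mathcal O$ is the set of $(z,s)$ such that $s\notin[t_-,t_+]$ for some $(z,t)\in\mathcal G$.

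For large $L$, a regular pair $(z,s)$ with $|\sin2\theta_s|\ge1/L$ cannot lie in $\mathcal O$. Indeed, Lemma \ref{passage} applied to this pair gives $K\lesssim L^2K_s$ and $K-K_s\gtrsim L^{-2}K_s$. If $s<t_-$, the first inequality contradicts $K_{t_-}\lesssim L^{-4}K$. If $s>t_+$, the second contradicts $K-K_{t_+}\lesssim L^{-4}K_{t_+}$.

The angles with $|\sin2\theta|<1/L$ have measure $O(1/L)$, and $\omega\le1$ does not depend on the angle. With \eqref{meas} and \eqref{irreg}, this yields
\begin{equation}\label{errR}
[R1_{\mathcal G}]_{CL^{-4}\lambda}\lesssim L^{-1}[\omega]_\lambda+C_Ln_{\delta_1}.
\end{equation}

\emph{Absorption.} By Lemma \ref{real}(i), $[c]_\lambda\lesssim[\DD]_{\lambda/C}$. The contribution of $\mathcal P\setminus\mathcal G$ to the right side is $O_L(n_{\delta_1})$, by Lemma \ref{real}(iii) and \eqref{irreg}. On $\mathcal G$ we use \eqref{point}, giving each of the three terms the level $\lambda/C'$ for an absolute constant $C'$.

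When $L$ is large, this level exceeds $CL^{-4}$ times the level at which Lemma \ref{real}(i) and \eqref{omega} bound $[\beta]$ and $[\omega]$ in terms of $[c]_\lambda$. So \eqref{errB} and \eqref{errR} give
$$[c]_\lambda\le C[\sigma]_{\lambda/C'}+CL^{-1}[c]_\lambda+C_Ln_{\delta_1}.$$
The left side is finite, since only finitely many $|c_Q|$ exceed $\lambda$. Fix $L\ge2C$ and absorb the middle term.
\end{proof}

From now on $L$, $\delta_L$ and $\delta_1$ are fixed absolute constants. We may assume that $L\delta_L$ is as small as we wish.

\subsection{Counting the wild intervals}

It remains to bound $n_{\delta_1}$ in terms of $\sigma$. We do so by zooming in on a well-chosen wild interval.

To \emph{normalize} at a dyadic interval $Q$ means the following. Shift and rescale time and $W$ so that $Q=[0,1]$ and $W_0=0$. Then apply a complex affine map to $\Gamma$ so that $F_0(i)=0$ and $F_0'(i)=1$. These operations preserve $\sigma$, $\mu$ and $m$, and they map dyadic intervals of length at most $|Q|$ to dyadic intervals.

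Consider normalized curves $\Gamma^j$ whose driving functions $W^j$ are equicontinuous on compact subsets of $[0,\infty)$. Along a subsequence:
\begin{itemize}
\item $W^j\to W$ locally uniformly on $[0,\infty)$;
\item $F^j_t(w)\to F_t(w)$ locally uniformly on $[0,\infty)\times\HH$, and $F_t^{-1}\circ F_0$ is the centered Loewner flow of $W$;
\item $\Gamma^j$ converges to a continuum $X\ni\infty$ in the spherical Hausdorff metric.
\end{itemize}
By the kernel theorem, $\partial F_t(\HH)\subset X$ for all $t\ge0$.

\begin{lem}\label{limit}
\emph{(a)} Let $\Omega$ be a component of the complement of $X$. Suppose that, on a nonempty open set of pairs $(t,w)$, we have $F_t(w)\in\Omega$ and $\sigma_j(F_t^j(w))\to0$ in measure. Then $\Omega$ is a round disc of the sphere.

\emph{(b)} If $X$ is contained in a circle of the sphere, then $W=0$ on $[0,\infty)$.
\end{lem}

\begin{proof}
(a) The domain $\Omega$ is the Carath\'eodory limit of components of $\CC\setminus\Gamma^j$. So $\sigma_j$ converges locally uniformly to the corresponding function for $\Omega$. The Schwarzian of the Riemann map of $\Omega$ thus vanishes on an open set, and hence identically.

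(b) The circle is a line, since $\infty\in X$. A simply connected domain with boundary in this line is either a half-plane, or the union of both half-planes and an open interval of the line. The domains $F_t(\HH)$ are strictly decreasing for all $t\ge0$, so they are all of the second kind. The interval in $F_0(\HH)$ is a hyperbolic geodesic, by symmetry. Hence all the hulls generated by $W$ lie on one geodesic of $\HH$. They shrink to $0$ as $t\to0$ and their union is unbounded, so this geodesic is $i\RR_+$.
\end{proof}

For a fixed integer $k\ge1$, define
$$e_\lambda(Q)=m\big\{(z,t):\ t\in Q,\ \ 2^{-k}\le|Z_t|/\sqrt{|Q|}\le2,\ \ \sigma(z)>\lambda\big\}.$$
These sets have bounded overlap as $Q$ varies, so
\begin{equation}\label{esum}
\sum_Qe_\lambda(Q)\lesssim_k\mu\{\sigma>\lambda\}.
\end{equation}

\begin{lem}\label{finite}
Let $\gamma$ be any chord with $\mu\{\sigma>\lambda\}<\infty$ for all $\lambda>0$. Then $\Gamma$ is a quasicircle, $\|W\|_{1/2}<\infty$, and $n_\delta<\infty$ for all $\delta>0$.
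\end{lem}

\begin{proof}
By Nehari's bound $\sigma\le3/2$ and Cauchy's estimates, $\sigma$ is Lipschitz for the hyperbolic metric. So the hypothesis forces $\sigma\to0$ at the boundary. Theorems \ref{B} and \ref{A} give the first two assertions.

Suppose there are infinitely many $\delta$-wild intervals $Q_j$, and normalize at each of them. The $W^j$ are uniformly H\"older. The $\Gamma^j$ are uniform quasicircles through $\infty$ at bounded distance from $0$, so $X$ is a quasicircle. By \eqref{esum}, $e_\lambda(Q_j)\to0$ for every $\lambda$. Since $X$ is nowhere dense, Lemma \ref{limit}(a) applies to one of its two sides, and $X$ is a circle. Then $W=0$ by Lemma \ref{limit}(b), which contradicts $\osc_{[0,1]}W\ge\delta$.
\end{proof}

\begin{prop}\label{count}
There is an absolute constant $\lambda_*>0$ such that, under the hypothesis of Lemma \ref{finite},
$$n_{\delta_1}\lesssim\mu\{\sigma>\lambda_*\}.$$
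\end{prop}

\begin{proof}
In this proof wild means $\delta_1$-wild, and $n=n_{\delta_1}$, which is finite. Put $\theta^+=\pi/4$ and $\theta^-=3\pi/4$.

\emph{Blocked intervals.} Let $z=F_t(w)$ with $w=\rho e^{i\theta^\pm}$, and let $\varepsilon$ be a small absolute constant. Suppose that some regular pair $(z',t')$ has $|t'-t|\le\varepsilon\rho^2$ and $|f_{t'}(z')-w|\le\varepsilon\rho$. By Lemma \ref{passage} and Koebe's theorem, $\dist(z',\Gamma)\gtrsim K_{t'}(z')^{-1/2}$. Moreover $f_{t'}(z)=w+O(\varepsilon+L\delta_L)\rho$. It follows that
\begin{equation}\label{clear}
\dist(z,\Gamma)\ge c_*K_t(z)^{-1/2}
\end{equation}
for an absolute constant $c_*>0$.

Call $Q$ \emph{blocked} if \eqref{clear} fails for some $t\in Q$, some $\rho^2\in[|Q|/2,|Q|]$ and some choice of sign. Each blocked interval then yields a set of irregular pairs of $m$-measure $\gtrsim1$, and these sets have bounded overlap. By \eqref{irreg}, there are $O(n)$ blocked intervals.

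\emph{Choosing a wild interval.} Call a dyadic interval \emph{free} if neither it nor any of its dyadic subintervals is wild or blocked. Call it a \emph{fork} if neither of its halves is free. In a binary tree, the number of forks is at most the number of minimal wild or blocked intervals, so it is $O(n)$.

If $Q$ has no free subinterval of length $2^{-k}|Q|$, then all its $2^{k-1}$ subintervals of length $2^{1-k}|Q|$ are forks. So at most $O(2^{-k}n)$ intervals $Q$ have this property. Fix an absolute $k$ for which this is at most $n/4$.

Next, the quantities
$$u(Q)=\sum_{Q'\text{ wild},\ |Q'|\le|Q|}\Big(\frac{|Q'|}{|Q|}\Big)^{1/4}\Big(1+\frac{\dist(Q,Q')}{|Q|}\Big)^{-2}$$
satisfy $\sum_Qu(Q)\lesssim n$.

Suppose the proposition is false. Then for each $j$ there is a chord with $\mu\{\sigma>1/j\}<n/j$. By Markov's inequality and \eqref{esum}, this chord has a wild interval $Q_j$ such that
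$$Q_j\text{ has a free subinterval of length }2^{-k}|Q_j|,\qquad u(Q_j)\lesssim1,\qquad e_{1/j}(Q_j)\lesssim1/j .$$
Normalize at $Q_j$. Along a subsequence, the free subinterval is a fixed $P=[a,b]\subset[0,1]$.

\emph{Equicontinuity.} The bound on $u$ shows that $[0,T]$ contains $O_T(2^{i/4})$ wild intervals of length $2^{-i}$, for each $i\ge0$. Let $Q\subset[0,T]$ be dyadic with $|Q|\le1$. Either $Q$ is not wild, or it is partitioned into non-wild halves of wild subintervals. In both cases
$$\osc_QW^j\le\delta_1\sqrt{|Q|}+2\delta_1\sum_{Q'\subset Q\text{ wild}}\sqrt{|Q'|}\lesssim_T|Q|^{1/4}.$$
We can therefore pass to a limit $(W,F_t,X)$ as above, and $\osc_{[0,1]}W\ge\delta_1$.

\emph{The limit lies on a circle.} Since $P$ is free, \eqref{clear} shows that the two connected sets
$$\{F_t(\rho e^{i\theta^\pm}):\ t\in P,\ 0<\rho\le\sqrt{|P|}\}$$
avoid $X$. They lie in components $\Omega^\pm$ of the complement of $X$. These are round discs, by Lemma \ref{limit}(a) and the bound on $e_{1/j}$.

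On $P$, the $1/2$-H\"older seminorm of $W$ is at most $3\delta_1<4$. By Theorem \ref{A}, the tips $F_t(0)$, $a<t<b$, form a simple arc in $F_a(\HH)$, and $F_t(w)\to F_t(0)$ as $w\to0$. This arc lies in $X$ and in the closures of both discs. So the discs have the same boundary circle, and the arc is circular.

By Schwarz reflection, $F_t(w)=F_t(0)+\kappa w^2+O(w^3)$ near $0$, where $\kappa\ne0$ is tangent to the arc. The curves $\rho\mapsto F_t(\rho e^{i\theta^\pm})$ thus leave the arc along opposite normals. Hence $\Omega^+$ and $\Omega^-$ are complementary discs, and $X$ lies on their common boundary. Lemma \ref{limit}(b) gives $W=0$, a contradiction.
\end{proof}

\subsection{Proof of reversibility of the $p$-energy}

\begin{proof}[Proof of Theorem \ref{comp}]
For $p>1$,
$$\int_0^1(x-\lambda)_+\lambda^{p-2}\dd\lambda\asymp_p\min(x^p,x),\qquad x\ge0 .$$
So integrating $[u]_\lambda$ against $\lambda^{p-2}\dd\lambda$ on $(0,1)$ gives $\int\min(|u|^p,|u|)$, up to constants. The same holds for $[u]_{C\lambda}$ and $[u]_{\lambda/C}$. For $p=1$ we let $\lambda\to0$ instead. Recall also that $\sigma\le3/2$.

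Suppose that $E_p(\gamma)<\infty$. Lemma \ref{real}(ii) gives $n_{\delta_0/40}\lesssim_pE_p(\gamma)$. Integrating Proposition \ref{upper} yields $\int\sigma^p\dd\mu\lesssim_pE_p(\gamma)$.

Conversely, suppose that $\int\sigma^p\dd\mu<\infty$. Lemma \ref{finite} applies, and Proposition \ref{count} gives $n_{\delta_1}\lesssim_p\int\sigma^p\dd\mu$. By Lemma \ref{real}(ii), this bounds $\sum_{|c_Q|>1}c_Q^2$. Integrating Proposition \ref{lower} bounds $\sum_{|c_Q|\le1}|c_Q|^p$.

Finally, the Jordan curve associated with $\hat\gamma$ is $1/\Gamma$, and $\int\sigma^p\dd\mu$ is M\"obius invariant.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
For $p\le2$ we have
$$\|\hat\gamma\|_p^p\le E_p(\hat\gamma)\lesssim_pE_p(\gamma)\le\|\gamma\|_p^p+\|\gamma\|_2^2\le\|\gamma\|_p^p+\|\gamma\|_p^2 .$$
For $p\ge2$ we have $E_p(\hat\gamma)\lesssim_pE_p(\gamma)\le\|\gamma\|_p^p$. Splitting the coefficients of $\hat\gamma$ at size $1$ gives $\|\hat\gamma\|_p^p\le E_p(\hat\gamma)+E_p(\hat\gamma)^{p/2}$. In both cases, take $p$-th roots.
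\end{proof}

\section{Comments}\label{s4}

We now prove the optimality assertions of Theorem \ref{main}. Both examples are hairpins lying along the boundary. Their driving functions have finite energy, so they generate chords \cite[Proposition 2.1]{W1}. The first integrals used below are those of Kager, Nienhuis and Kadanoff \cite{KNK}, and can be checked by differentiation.

\subsection{Optimality for $2<p\le\infty$}

Let $T=1-e^{-n}$ with $n$ large, and let $W_t=4\sqrt{1-\min(t,T)}-4$. Then $\|W\|_{1/2}\le4$ and $\|\gamma\|_2^2=4n$. Hence $\|\gamma\|_\infty\lesssim1$ and $\|\gamma\|_p\lesssim n^{1/p}$. It suffices to show that the reversed driving function has $1/2$-H\"older seminorm $\Lambda\gtrsim\sqrt n$, because then $\|\hat\gamma\|_p\ge\|\hat\gamma\|_\infty\gtrsim\sqrt n$.

Put $\Psi(\xi)=\log\xi+2/\xi$. For $t\le T$,
$$\Psi\Big(\frac{g_t(z)+4}{\sqrt{1-t}}-2\Big)=\Psi(z+2)-\tfrac12\log(1-t).$$
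So $\gamma[T,\infty)$ is given by $\Psi(z+2)=\Psi(2+iy)-n/2$ with $y\ge0$.

Use the coordinate $\eta=-2/(z+2)$, in which the reversed chord runs from $0$ to $-1$. Since $\Im\Psi(2+iy)\ge0$, the arc satisfies $\Im\eta+\arg\eta\le\pi$. It therefore lies in the half-strip $\{\Re\eta\ge-1,\ \Im\eta<\pi\}$. At $y=0$ we have $\Re\eta+\log|\eta|=n/2-1$. Thus the reversed chord stays in this half-strip at least until it reaches $\Re\eta=n/4$.

Let $r=n/8$. Let $s_1<s_2$ be the times at which the reversed chord first reaches $\Re\eta=r$ and $\Re\eta=2r$. Follow the point $\eta=ir$ under the reversed flow, with the notation $Z_s,\theta_s,K_s$.

At both times the remaining domain lies between $\{\Im\eta>\pi\}$ and $\HH$. Hence $K_{s_2}/K_{s_1}=1+O(1/r)$. Next, consider the boundary arc between the target and the tip that contains $(-1,0)$. As $n\to\infty$, its harmonic measure from $ir$ at the two times tends to that of $[0,1]$ and of $[0,2]$ seen from $i$ in $\HH$. To see this, close the hull by a vertical segment below the tip, and divide by $r$. So $\theta_{s_1}$ and $\theta_{s_2}$ converge to distinct limits in $(0,\pi)$.

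Let $\rho=|Z_{s_1}|$. For a small absolute constant $\varepsilon$, there is thus a first time $s\in(s_1,s_2]$ with $|Z_s-Z_{s_1}|=\varepsilon\rho$, and $\sin\theta\gtrsim1$ on $[s_1,s]$. Since $\partial_s\log K_s=8\sin^2\theta_s/|Z_s|^2$, we get $s-s_1\lesssim\rho^2/r$. Loewner's equation then gives $\varepsilon\rho\lesssim\rho/r+\Lambda\rho/\sqrt r$. Hence $\Lambda\gtrsim\sqrt n$.

\subsection{Optimality for $1\le p\le2$}

Let $T$ be a large power of $2$, and let $W_t=\max(0,\min(t,2T-t))$. There is exactly one nonzero coefficient, and $\|\gamma\|_p=\sqrt{2T}$. We show that $\|\hat\gamma\|_p^p\gtrsim_pT$.

\emph{A long channel.} Put $\Psi(z)=z+2\log(2-z)$, with $\arg(2-z)\in(-\pi,0)$. For $t\le T$ we have $\Psi(g_t(z)-t)=\Psi(z)-t$. So $\gamma[0,T]$ is an initial part of the curve
$$\{2-2\phi\cot\phi+2i\phi:\ 0<\phi<\pi\},$$
and $\Re\gamma_T=T+O(\log T)$. This curve is a graph over $\RR_+$ whose height increases to $2\pi$. Let $U$ be the region below it.

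The map $g_T-T$ preserves $U$. It sends $\gamma[T,\infty)$ into $\{\Re z\le0\}$, because $W_t\le W_T$ for $t\ge T$. Hence $\gamma[T,\infty)$ avoids $U$. The same map sends $\gamma[T,2T]$ to the mirror image of $\gamma[0,T]$. The imaginary and real parts of the first integral then give
$$\gamma[T,2T]\subset\{\Im z<4\pi\},\qquad \Re\gamma_{2T}\le C\log T .$$

Let $\Omega=\HH\setminus\gamma[T,\infty)$. For $x\in[T/8,7T/8]$, let $\Sigma_x$ be the vertical segment from $x$ up to its first point on $\gamma[T,\infty)$. It is a crosscut of $\Omega$ of length less than $4\pi$. The arc $\gamma(0,T)$ crosses it exactly once, so it separates $0$ from $\gamma_T$.

Consider the points $z_x=x+i$ with $x\in[T/4,3T/4]$. They are at distance $1$ from $\partial\Omega$. Every path from $z_{T/4}$ to $z_{3T/4}$ in $\Omega$ crosses all the intermediate $\Sigma_x$. So these two points are at hyperbolic distance $\gtrsim T$.

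Moreover, both boundary arcs of $\Omega$ between $0$ and $\gamma_T$ have harmonic measure $\gtrsim1$ from $z_x$. Indeed, with probability $\gtrsim1$, Brownian motion from $z_x$ hits $\RR_+$ before leaving $U$. With probability $\gtrsim1$, it leaves the rectangle $[x-\frac12,x+\frac12]\times[0,4\pi]$ through the top. In the latter case it meets $\gamma[T,\infty)$ between $\Sigma_{x-1}$ and $\Sigma_{x+1}$, and so exits $\Omega$ through the other boundary arc.

\emph{Many scales.} Let $\hat t$ be the time at which $\hat\gamma$ reaches $-1/\gamma_T$, and let $\hat F$ be the map $F_{\hat t}$ of the reversed chord. By the preceding estimates, the points $\hat F^{-1}(z_x^{-2})$ have arguments bounded away from $0$ and $\pi$. The logarithms of their moduli cover an interval $\mathcal J$ of length $\gtrsim T$. The derivative of $z^{-2}$ has modulus $\asymp T^{-3}$ near every $z_x$. Koebe's theorem therefore gives
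\begin{equation}\label{channel}
\rho|\hat F'(i\rho)|\asymp T^{-3}\qquad\text{for }\log\rho\in\mathcal J .
\end{equation}

Let $N$ be a large constant, and write $\hat\alpha$ for the function $\alpha$ of the reversed chord. Suppose that $\hat\alpha(\hat t,N\rho)$ is sufficiently small in terms of $N$. Run the flow backward for time $N^2\rho^2$. For $v\in[\rho,N\rho]$, the point $iv$ moves close to $i(v^2+4N^2\rho^2)^{1/2}$, with derivative of modulus $\asymp v/(N\rho)$. These images are at bounded hyperbolic distance from each other. Hence $v|\hat F'(iv)|$ grows by a factor $\asymp N^2$ between $v=\rho$ and $v=N\rho$.

For large $N$, this contradicts \eqref{channel} if $[\log\rho,\log N\rho]\subset\mathcal J$. So $\hat\alpha(\hat t,2^j)\gtrsim1$ for $\gtrsim T$ integers $j$. On the other hand, the expansion \eqref{exp} below gives
$$\hat\alpha(\hat t,2^j)\lesssim\sum_i2^{-|i-2j|/2}\sup_{|Q|=2^i}|\hat c_Q| ,$$
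where $\hat c_Q$ are the coefficients of $\hat\gamma$. By Young's inequality, $T\lesssim_p\sum_j\hat\alpha(\hat t,2^j)^p\lesssim_p\|\hat\gamma\|_p^p$. This completes the proof of Theorem \ref{main}. \qed

\medskip
We have not determined the best constants $C_p$, nor whether they tend to $1$ as $p\to2$. The range $p<1$ is also left open, since our argument uses convexity.

\appendix
\section{Estimates on L\'evy coefficients}

\begin{proof}[Proof of Lemma \ref{real}]
Let $\psi_Q$ be the tent function on $Q$ with slopes $\pm|Q|^{-1/2}$. The \emph{nodes} of $Q$ are its endpoints and midpoint. We have $c_{Q'}(\psi_Q)=1_{Q=Q'}$, and the derivatives $\psi_Q'$ are orthonormal.

For bounded $c$, the tents of length $2^i$ contribute $O(\|c\|_\infty\min(2^{i/2},2^{-i/2}l))$ to the oscillation over an interval of length $l$. So $\sum c_Q\psi_Q$ converges and has $1/2$-H\"older seminorm $O(\|c\|_\infty)$. Its difference with $W$ has no nonzero coefficient, so it is linear on $\RR_+$. It is also $o(t)$, and hence
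\begin{equation}\label{exp}
W=\sum_Qc_Q\psi_Q .
\end{equation}

(i) The map $c\mapsto\beta$ is sublinear and bounded from $\ell^\infty$ to $L^\infty$. For a tent of unit length, $\beta(t,\rho)\lesssim\min(\rho,1/\rho)$, and $\beta(t,\rho)=0$ unless the window contains a node. So the map is also bounded from $\ell^1$ to $L^1(\nu)$, and \eqref{interp} gives the first inequality.

For the second, put $g^r_{x,y}(s)=\sqrt y\,((s-x)/y+i)^{-r}$. Let $d$ be the distance from $x$ to the nodes of $Q$. For $r\in\{3/2,7/2\}$, we have $|c_Q(g^r_{x,y})|\lesssim k(Q,x,y)$, where
$$k(Q,x,y)=\begin{cases}(|Q|/y)^{3/2}(1+d/y)^{-7/2}&\text{if }|Q|\le y,\\ (y/|Q|)^{1/2}(1+d/y)^{-3/2}&\text{if }|Q|>y.\end{cases}$$
Both $\sum_Qk$ and $\iint k\,y^{-2}\dd x\dd y$ are bounded. By Schur's test, $k$ defines bounded operators in both directions between $\ell^q$ and $L^q$, for $1\le q\le\infty$.

Two integrations by parts show that the transform of $\psi_Q$ is $-\frac4{15}c_Q(g^{3/2}_{x,y})$. Hence
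\begin{equation}\label{Dk}
|\DD(x,y)|\lesssim\sum_Qk(Q,x,y)\,|c_Q| .
\end{equation}
The Fourier transform of $(s+i)^{-7/2}$ is a multiple of $\xi^{5/2}e^{-\xi}1_{\xi>0}$. Since $W$ is real, Calder\'on's reproducing formula gives, for an absolute constant $C$,
$$c_Q=C\,\Re\iint\DD(x,y)\,\overline{c_Q(g^{7/2}_{x,y})}\ y^{-2}\dd x\dd y .$$
For a single tent this follows by Fourier inversion. It extends to \eqref{exp} by \eqref{Dk} and Fubini's theorem. Now apply \eqref{interp}.

(ii) A window is covered by three dyadic intervals of length in $[\rho^2,2\rho^2)$. If $\alpha>5\delta$, one of them is $\delta$-wild. Each interval arises in this way from a set of windows of $\nu$-measure $O(1)$. This proves the first inequality.

The second is a weak-type estimate in the spirit of \cite{BVY}. Truncate the coefficients at $\delta/C$ to write $W=U+V$, where $\|V\|_{1/2}\le\delta/2$ and $\int\dot U^2=\sum(|c_Q|-\delta/C)_+^2$. On a $\delta$-wild interval $Q$, the Hardy--Littlewood maximal function $\mathcal M\dot U$ is at least $\delta/(2\sqrt{|Q|})$. Therefore
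$$n_\delta=\int\sum_{Q\ni t\text{ wild}}|Q|^{-1}\dd t\lesssim\delta^{-2}\int(\mathcal M\dot U)^2\lesssim\delta^{-2}\int\dot U^2 .$$

For the third, assume that $n_\delta<\infty$, and note that $|c_Q|>2\delta$ implies that $Q$ is $\delta$-wild. Take a connected component of the wild intervals in the dyadic tree, with $N$ elements. Its top interval is partitioned by $N+1$ non-wild children. The piecewise linear interpolation of $W$ along this partition has the same coefficients as $W$ on the component, and the integral of its squared derivative is at most $(N+1)\delta^2$. Apply Bessel's inequality and sum over the components.

(iii) Split $W$ according to whether $|c_Q|\le2$. By \eqref{Dk}, the transform of the first part is bounded. The transform of the second has squared $L^2$ norm $O(\sum_{|c_Q|>2}c_Q^2)=O(n_1)$, by (ii). The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}\small
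\bibitem{BP} J. Becker, Ch. Pommerenke, \"Uber die quasikonforme Fortsetzung schlichter Funktionen, \emph{Math. Z.} 161 (1978).
\bibitem{Bi} C. Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, \emph{Ann. of Math.} (2025).
\bibitem{BVY} H. Brezis, J. Van Schaftingen, P.-L. Yung, A surprising formula for Sobolev norms, \emph{Proc. Natl. Acad. Sci. USA} 118 (2021).
\bibitem{Cai} C. Cai, A response calculus for finite-energy Loewner loops, arXiv:2612.08136.
\bibitem{FS} P. Friz, A. Shekhar, On the existence of SLE trace: finite energy drivers and non-constant $\kappa$, \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{KNK} W. Kager, B. Nienhuis, L. Kadanoff, Exact solutions for Loewner evolutions, \emph{J. Stat. Phys.} 115 (2004).
\bibitem{LSW} G. Lawler, O. Schramm, W. Werner, Conformal restriction: the chordal case, \emph{J. Amer. Math. Soc.} 16 (2003).
\bibitem{Li} J. Lind, A sharp condition for the Loewner equation to generate slits, \emph{Ann. Acad. Sci. Fenn. Math.} 30 (2005), 143--158.
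\bibitem{LT} J. Lind, H. Tran, Regularity of Loewner curves, \emph{Indiana Univ. Math. J.} 65 (2016).
\bibitem{MR} D. Marshall, S. Rohde, The Loewner differential equation and slit mappings, \emph{J. Amer. Math. Soc.} 18 (2005), 763--778.
\bibitem{MW} D. Martino, Y. Wang, Comparing the M\"obius and the Loewner energy of a Jordan curve, arXiv:2611.41436.
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{RW} S. Rohde, Y. Wang, The Loewner energy of loops and regularity of driving functions, \emph{Int. Math. Res. Not.} (2021).
\bibitem{Su} J. Sung, A deterministic proof of Loewner energy reversibility via local reversals, \emph{Ann. Fenn. Math.} 50 (2025), 371--387.
\bibitem{TT} L. Takhtajan, L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006).
\bibitem{Tr} H. Triebel, \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}, EMS, 2010.
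\bibitem{VW} F. Viklund, Y. Wang, The Loewner--Kufarev energy and foliations by Weil--Petersson quasicircles, \emph{Proc. Lond. Math. Soc.} 128 (2024).
\bibitem{W1} Y. Wang, The energy of a deterministic Loewner chain: reversibility and interpretation via SLE$_{0+}$, \emph{J. Eur. Math. Soc.} 21 (2019); arXiv:1601.05297.
\bibitem{W2} Y. Wang, Equivalent descriptions of the Loewner energy, \emph{Invent. Math.} 218 (2019).
\bibitem{W3} Y. Wang, Behind the equivalent descriptions of the Loewner energy, arXiv:2611.24774.
\bibitem{WM} H. Wei, K. Matsuzaki, The $p$-integrable Teichm\"uller space for $p\ge1$, arXiv:2210.04720.
\bibitem{Wo} C. Wong, Smoothness of Loewner slits, \emph{Trans. Amer. Math. Soc.} 366 (2014).
\end{thebibliography}

\end{document}
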